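\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Finding the vertex order of an outerconfluent drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to test in $O(nm)$ time whether an arbitrary digraph, or a triangle-free undirected graph, has an outerconfluent drawing, without being given the order of its vertices. For a connected graph of either kind, the possible orders are exactly the solutions of a circular-ones problem, and each of them gives a drawing in polynomial time. We can therefore also require any given clusters of vertices to be consecutive. For undirected graphs with triangles, we prove that requiring even one cluster to be consecutive makes the problem NP-hard.
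\end{abstract}

\section{Introduction}

A dense graph drawn in the usual way is hard to read, because most of its edges cross many others. \emph{Confluent drawing}~\cite{DEGM} removes the crossings by merging edges into tracks, with two vertices adjacent when a smooth curve in the tracks joins them. The obstacle to using this style is algorithmic. Some edges must be merged and others kept apart, and for most graphs no efficient way of making these choices has been found.

The confluent counterpart of an outerplanar drawing is an \emph{outerconfluent} drawing, in which the tracks lie in a disk and the vertices lie on its boundary. Hui, Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{HPSS} introduced these drawings and left their recognition problem open. The known characterizations restrict the form of the drawing. Tree-like systems of tracks give the distance-hereditary graphs and their bipartite subclass~\cite{EGM,HPSS}, and drawings with two color classes on separate arcs give the bipartite permutation graphs~\cite{HPSS}. For \emph{strict} drawings, in which each edge is represented only once, Eppstein et al.~\cite{EHLNSV} gave a polynomial algorithm that needs the vertex order as part of its input; see also~\cite{Epp,FGKN}.

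For directed graphs, Eppstein and Simons~\cite{ES} related upward confluent Hasse diagrams to partial orders of dimension two. Their method is for transitively reduced acyclic graphs, drawn with the sources visible from below and the sinks from above. They asked whether graphs that are not transitively reduced can also be handled efficiently.

In this paper we solve the outerconfluent drawing problem for all directed graphs and all triangle-free undirected graphs, with no restriction on the tracks and no vertex order supplied. We then show that the description of the possible orders on which this solution rests cannot extend to all undirected graphs unless $\mathrm{P}=\mathrm{NP}$. Our results are as follows.
\begin{itemize}
\item A connected digraph, or connected triangle-free graph, has an outerconfluent drawing in a given order if and only if certain explicit sets of vertices are consecutive. For triangle-free graphs these sets are the components left by deleting a vertex and its neighbors.
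\item We find such an order, or determine that none exists, in $O(nm)$ time. Further sets, such as the clusters of a hierarchical edge bundling~\cite{Hol}, may be required to be consecutive.
\item In the same time we test whether a DAG with one source and one sink has an upward outerconfluent drawing. This answers the question of Eppstein and Simons for such drawings.
\item It is NP-hard to decide whether a connected undirected graph has an outerconfluent drawing in which one given set is consecutive.
\end{itemize}
We do not settle the case of undirected graphs that contain triangles and come with no cluster constraint.

\section{Preliminaries}

\subsection{Circular Orders}
Throughout, $G$ has $n$ vertices and $m$ edges. Components and blocks of a digraph are those of its underlying undirected graph. We write $N[a]$ for the set consisting of $a$ and its neighbors, or, in a digraph, $a$ and its out-neighbors.

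In a circular order of the vertices, two pairs $ab$ and $cd$ \emph{cross} if the four vertices are distinct and the pairs alternate. An \emph{interval} is a set of consecutive vertices. Thus a pair inside an interval never crosses a pair outside it. A \emph{gap} of a nonempty set $N$ is a maximal interval disjoint from $N$, and the \emph{ends} of the gap are the vertices of $N$ next to it. The \emph{circular-ones problem} asks for a circular order in which every set of a given family is an interval. It can be solved in time linear in $n$ plus the total size of the sets~\cite{BL}.

\subsection{Confluent Drawing}
A confluent drawing is a finite plane graph whose nodes are \emph{vertices} and \emph{junctions} and whose edges are smooth curves called \emph{segments}. The segments at a junction share a tangent line, which divides them into two \emph{sides}. A \emph{smooth walk} follows the segments, goes through each junction from one side to the other, and has no vertex in its interior. A \emph{smooth path} is a smooth walk that repeats no junction. As in the original definition~\cite{DEGM,HPSS}, two distinct vertices are adjacent when a smooth path joins them. Using smooth walks instead gives the \emph{strongly confluent} drawings of~\cite{HPSS}, the convention adopted in~\cite{ES}. Curves from a vertex to itself are ignored. Sections~\ref{sec:alg} and~\ref{sec:correct} hold under both conventions; Section~\ref{sec:hard} uses the original one.

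In a directed drawing the segments are directed, each junction has an incoming side and an outgoing side, and paths must follow the directions. A drawing is \emph{outerconfluent} if it lies in a disk and meets the boundary exactly in its vertices. We call a circular order \emph{feasible} for $G$ if it is the boundary order of such a drawing of $G$. Deleting a vertex and its segments gives a drawing of an induced subgraph, so a graph can be drawn if and only if each of its components can. We therefore assume that $G$ is connected.

\subsection{Admissible Orders}
We call a circular order of an undirected graph \emph{admissible} if, whenever two edges cross, each endpoint of either edge is adjacent to an endpoint of the other. Equivalently, the two edges lie on a 4-cycle. F\"orster et al.~\cite{FGKN} considered this condition for strict drawings, and showed that there it is insufficient even for bipartite graphs.

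An order of a digraph is \emph{admissible} if, whenever edges $a\to b$ and $c\to d$ cross, $a\to d$ and $c\to b$ are also edges. Such an order is also admissible for the underlying graph. This condition is a Boolean form of the Monge inequality. Chen and Tan~\cite{CT} showed that the Monge inequality characterizes the distances between boundary vertices of planar digraphs, and gave a recognition algorithm; Le, Tierno and Yang~\cite{LTY} construct the digraph in polynomial time. Those results concern numerical distances, whereas our input records only which pairs are connected.

\subsection{Matchings}
In Section~\ref{sec:hard} we use the following part of the Gallai--Edmonds structure theorem~\cite{LP}. Let $M$ be a maximum matching of a graph $\Gamma$, and let $D$ be the set of nodes that can be reached from an unmatched node by an alternating path of even length, possibly zero. Then for every component $K$ of $\Gamma[D]$, the matching $M$ matches all but one node of $K$ within $K$, and $K-w$ has a perfect matching for every $w\in K$.

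\section{Drawing Directed and Triangle-Free Graphs}\label{sec:alg}

Let $G$ be a connected digraph or a connected triangle-free graph. The algorithm lists a family $\mathcal F$ of vertex sets, finds an order in which they are intervals, and then draws the tracks.

\begin{enumerate}
\item[1.]
\begin{enumerate}
\item If $G$ is undirected, let $\mathcal F$ consist of the components of $G-N[a]$, for all vertices $a$.
\item If $G$ is directed, first put the components of $G-c$ in $\mathcal F$, for all vertices $c$. Then do the following for each block $B$ and each $a\in B$, with $N=N[a]\cap B$.
\begin{itemize}
\item For each component $Y$ of $B-N$, call a vertex of $N$ an \emph{entry} of $Y$ if it has an edge directed into $Y$.
\item If $Y$ has at most one entry, let $Y^+=Y$. Otherwise let $Y^+$ be the union of the components that have the same set of entries as $Y$.
\item List the sets $Y$ and $Y^+$, and the set $Y^+\cup\{c\}$ for each entry $c$ of $Y$.
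\item For each listed set $S$, put $\hat S=\bigcup_{c\in S}\hat c$ in $\mathcal F$. Here $\hat c$ is the component containing $c$ after the edges of $B$ are deleted from $G$.
\end{itemize}
\end{enumerate}
\item[2.] Solve the circular-ones problem for $\mathcal F$. If it has no solution, report that there is no drawing.
\item[3.] Place the vertices on a circle in the order found, so that no three chords pass through one interior point, and draw the edges as chords. Name the endpoints of each two crossing edges $ab$ and $cd$ so that $ad$ and $cb$ are edges; in a digraph, take $a$ and $c$ to be the tails. Replace the crossing by a junction that has the half-chords toward $a$ and $c$ on one side and those toward $b$ and $d$ on the other.
\end{enumerate}

After step 3, a curve may change chords at any number of junctions. We must show that this never produces a false edge.

\section{Algorithm Correctness}\label{sec:correct}

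We prove that feasible orders are admissible, that the admissible orders are the solutions of step 2, and that step 3 works for every admissible order.

\begin{lemma}\label{lem:nec}
Every feasible order of a graph or digraph is admissible.
\end{lemma}

\begin{proof}
If edges $ab$ and $cd$ cross, the smooth paths representing them share a junction. Follow the first path from $a$ until it first meets the second, and continue along the second in the direction that keeps the curve smooth. This gives a smooth path from $a$ to $c$ or to $d$. In a directed drawing, with edges $a\to b$ and $c\to d$, it leads to $d$. The remaining requirements follow by symmetry, and the same argument applies to walks.
\end{proof}

\begin{lemma}\label{lem:convex}
In an admissible order, let $cd$ be an undirected edge with $c,d\notin N[a]$, or a directed edge $c\to d$ with $d\notin N[a]$. Then $cd$ crosses no pair of vertices of $N[a]$.
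\end{lemma}

\begin{proof}
Neither $c$ nor $d$ equals $a$. If $cd$ crossed such a pair, it would separate $a$ from one member $x$ of the pair. It would then cross the edge from $a$ to $x$, contrary to admissibility.
\end{proof}

\begin{lemma}\label{lem:interval}
In an admissible order of a connected graph or digraph $G$, let $N$ be a nonempty set such that no edge of $G-N$ crosses a pair of vertices of $N$. Then every component of $G-N$ is an interval.
\end{lemma}

\begin{proof}
By assumption, each component $Y$ lies in a single gap of $N$. If $Y$ is not an interval, then some edge $e$ of $Y$ has a vertex of another component $Y'$ between its endpoints within that gap. Follow a path from this vertex until it first reaches $N$. All vertices of this path but the last are in $Y'$, so one of its edges crosses $e$ and has an endpoint in $Y'$. Admissibility makes that endpoint adjacent to $Y$, a contradiction.
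\end{proof}

\begin{lemma}\label{lem:family}
An order of $G$ is admissible if and only if every set in $\mathcal F$ is an interval.
\end{lemma}

\begin{proof}
Suppose first that $G$ is undirected. In an admissible order the sets are intervals by Lemmas~\ref{lem:convex} and~\ref{lem:interval}. Conversely, suppose edges $ab$ and $cd$ cross and $a$ is adjacent to neither $c$ nor $d$. Then one component of $G-N[a]$ contains $c$ and $d$ but neither $a$ nor $b$, so it is not an interval.

Next we show that an order of a single directed block $B$ is admissible if and only if all sets listed for $B$ are intervals. Suppose they are intervals, that $a\to b$ crosses $c\to d$, and that $d$ lies outside $N=N[a]\cap B$, in a component $Y$ of $B-N$. Either $c\in Y$ or $c$ is an entry of $Y$. Accordingly $Y$ or $Y^+\cup\{c\}$ is an interval containing $c$ and $d$ but neither $a$ nor $b$, which is impossible. Hence $a\to d$ is an edge, and by symmetry so is $c\to b$.

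Suppose instead that the order of $B$ is admissible, and fix $a$. Each component $Y$ of $B-N$ is an interval by Lemmas~\ref{lem:convex} and~\ref{lem:interval}. By Lemma~\ref{lem:convex}, every entry of $Y$ is an end of the gap containing $Y$, so there are at most two entries. Let $c\to d$ be an edge from an entry into $Y$, and suppose that another component $Y'$ lies in this gap between $c$ and $Y$. Since $c$ is not a cut vertex of $B$, some edge joins a vertex $y\in Y'$ to a vertex $x\in N\setminus\{c\}$. This edge crosses $c\to d$. It cannot be $y\to x$, because then $y\to d$ would join $Y'$ to $Y$. So it is $x\to y$, and $x\to d$ and $c\to y$ are edges. Thus $Y$ and $Y'$ both have entries $c$ and $x$.

It follows that if $c$ is the only entry of $Y$, then $Y\cup\{c\}$ is an interval. If $Y$ has two entries $c$ and $x$, then every component in its gap has these entries. No other component has them, since $a$ is a third vertex of $N$ and so only one gap has ends $c$ and $x$. Therefore $Y^+$ is the whole gap, and again all the listed sets are intervals.

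Finally, let $G$ be any connected digraph. In an admissible order the components of each $G-c$ are intervals, by Lemma~\ref{lem:interval} with $N=\{c\}$. So we may assume that they are intervals in both directions of the proof. Two disjoint edges in different blocks then do not cross, because for a suitable cut vertex $c$ some component of $G-c$ contains one edge and misses the other. Hence the order is admissible if and only if its restriction to each block is. For a block $B$, each set $\hat c$ is the complement of a component of $G-c$, so these sets partition the circle into intervals. Consequently $\hat S$ is an interval if and only if $S$ is an interval in the order of $B$.
\end{proof}

\begin{lemma}\label{lem:hull}
For any admissible order of a digraph or triangle-free graph $G$, step~3 produces an outerconfluent drawing of $G$.
\end{lemma}

\begin{proof}
Each edge is represented by the smooth path along its own chord. It remains to show that a smooth walk from a vertex $a$ can end only in $N[a]$. View the walk as a polygonal curve in the arrangement of chords, and let $H$ be the convex hull of $N[a]$. We claim that the walk stays in $H$ and is always moving toward a vertex of $N[a]$, which in the undirected case is different from $a$.

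The claim holds on the first chord, and by convexity it persists while the walk remains on one chord. Suppose the walk is moving toward $y$ and turns, at a point $p\in H$, onto a chord $cd$ in the direction of $d$. By the construction of the junction, $cy$ is an edge.

If $G$ is directed and $d\notin N[a]$, Lemma~\ref{lem:convex} puts all of $N[a]\setminus\{c\}$ strictly on one side of the line $cd$. Then $H$ meets this line at most in $c$, contradicting $p\in H$.

If $G$ is undirected, then $c$ is not a neighbor of $a$, since otherwise $acy$ would be a triangle. In particular $d\ne a$. If $d$ were not a neighbor of $a$ either, then $c\ne a$, so both $c$ and $d$ would lie outside $N[a]$. By Lemma~\ref{lem:convex} the chord $cd$ would miss $H$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected digraph or a connected triangle-free graph. A circular order is feasible for $G$ if and only if it is admissible, and this holds if and only if every set in $\mathcal F$ is an interval. In $O(nm)$ time we can find a feasible order or determine that none exists, and from such an order we can construct a drawing in polynomial time. Additional sets of total size $\ell$ may be required to be intervals at an additional cost of $O(\ell)$.
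\end{theorem}

\begin{proof}
The equivalences follow from Lemmas~\ref{lem:nec}, \ref{lem:family} and~\ref{lem:hull}. The blocks have at most $2n$ vertices in total, so step 1 performs $O(n)$ searches for components, each taking $O(m)$ time.

In step 1(b) we list each set only once for a given $B$ and $a$. If $Y^+$ and $Y^+\cup\{c\}$ are both intervals, then $c$ is next to $Y^+$. We may therefore report failure at once if some $Y^+$ has three entries, or some vertex is an entry of three of the disjoint sets $Y^+$. Otherwise each search contributes sets of total size $O(n)$. So $\mathcal F$ has total size $O(n^2)$, which is $O(nm)$ because $G$ is connected. Any additional sets are added to $\mathcal F$ before step 2. Step 3 creates at most $\binom m2$ junctions.
\end{proof}

\begin{corollary}
A DAG with one source and one sink has an upward outerconfluent drawing if and only if it has an admissible order. This can be tested in $O(nm)$ time, whether or not the DAG is transitively reduced.
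\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{lem:nec}. In an admissible order, the source $s$ and sink $t$ divide the circle into two arcs. Suppose $s,u,v,t$ are distinct and occur in this order on one arc. A directed path from $s$ to $v$ and one from $u$ to $t$ either share a vertex or contain two crossing edges. In either case there is a directed path from $u$ to $v$. Any topological numbering therefore increases along both arcs, and in step 3 we may place the vertices so that their heights follow this numbering. All chords then point upward, and the junctions can be given vertical tangents.
\end{proof}

\section{Two-Sided Drawings of Undirected Graphs}\label{sec:hard}

We now allow triangles, and ask for a drawing in which a given set of vertices is an interval. Equivalently, the vertices are assigned to a top row and a bottom row, and the tracks lie between the rows. We first find an admissible order that is not feasible, and then build a reduction from it.

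A \emph{heading} $h$ is a junction together with one of the two directions through it, and $\bar h$ is the opposite heading. Let $R(h)$ be the set of vertices from which a smooth path arrives at the junction in direction $h$. These vertices \emph{reach} $h$, and a vertex reaches a junction if it reaches one of its headings.

\begin{lemma}\label{lem:sep}
In an outerconfluent drawing, if $x,y\in R(h)$ and an edge $cd$ crosses the pair $xy$, then $c\in R(h)$ or $d\in R(h)$.
\end{lemma}

\begin{proof}
A smooth path $P$ from $c$ to $d$ meets one of the two paths from $x$ and $y$ to $h$; call it $Q$. Let $z$ be the last junction of $Q$ that lies on $P$. From one of its two ends, $P$ arrives at $z$ with the same heading as $Q$. Follow $P$ from that end to $z$, and then follow $Q$.
\end{proof}

If $x\in R(h)$ and $x'\in R(\bar h)$, then a smooth walk joins $x$ to $x'$, but it need not be a path. The next lemma describes what happens when there is no path.

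\begin{lemma}\label{lem:stem}
Let $x$ and $x'$ be distinct nonadjacent vertices that both reach a junction $z$, and suppose that each heading at $z$ is reached by at least one of them. Then:
\begin{enumerate}
\item[(i)] both vertices reach both headings at $z$;
\item[(ii)] there is a heading $s$ such that every smooth path from $x$ or $x'$ to $z$ passes through $s$, neither $x$ nor $x'$ reaches $\bar s$, and every vertex that reaches $z$ reaches the junction of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a graph $\Gamma$ whose nodes are $x$, $x'$ and the two sides of each junction. Its edges are the segments between these nodes, other than segments with both ends at one junction, together with a matching $M$ that joins the two sides of each junction. Smooth paths from $x$ or $x'$ to a heading correspond to even alternating paths that end at the side by which the heading exits. An augmenting path would be a smooth path from $x$ to $x'$, so $M$ is maximum.

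Let $D$ be as in the Gallai--Edmonds theorem. Both sides of $z$ lie in one component $K$ of $\Gamma[D]$. Let $\beta$ be the node of $K$ that is not matched within $K$. An alternating path from $x$ or $x'$ cannot enter $K$ along an edge outside $M$, because the node it leaves would be in $D$ and hence in $K$. So it can enter only at $\beta$, along an edge of $M$, unless it starts at $\beta$. Since both $x$ and $x'$ reach $K$, the node $\beta$ is neither of them. It is therefore the exit side of a heading $s$, through which every smooth path from $x$ or $x'$ to $z$ passes. The other side of this junction is adjacent to $K$ but not in $K$, so it is not in $D$. Thus $x,x'\notin R(\bar s)$.

For $w\in K$, the symmetric difference of $M$ with a perfect matching of $K-w$ contains an even alternating path in $K$ from $\beta$ to $w$. Call a junction \emph{inner} if both its sides are in $K$. Then every heading at an inner junction can be reached from $s$ by a smooth path through inner junctions. Appending such a path to a path from $x$ or $x'$ to $s$ proves (i).

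Finally, take a smooth path from any vertex to $z$, and stop it at the first junction that is inner or is the junction of $s$. If it stops at an inner junction with heading $g$, continue it by the reversal of a path from $s$ to $\bar g$ through inner junctions. This completes the proof of (ii).
\end{proof}

A \emph{piece} $A$ is an induced four-vertex path $a_1a_2a_2'a_1'$. Its \emph{top pair} is $\{a_1,a_2\}$ and its \emph{bottom pair} is $\{a_1',a_2'\}$. Its nonadjacent pairs are $a_1a_1'$, $a_1a_2'$ and $a_2a_1'$. We name the vertices of other pieces in the same way. Vertices in different pieces will always be adjacent.

\begin{lemma}\label{lem:three}
No outerconfluent drawing contains three pieces $A,B,C$ whose six pairs occupy disjoint arcs in the circular order $A,B,A,C,B,C$.
\end{lemma}

\begin{proof}
A piece is symmetric in its two pairs, so we may assume that the order is
\[
\{a_1,a_2\},\ \{b_1,b_2\},\ \{a_1',a_2'\},\ \{c_1',c_2'\},\ \{b_1',b_2'\},\ \{c_1,c_2\}.
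\]
Let $P$ be a smooth path from $a_1$ to $c_1'$, and $Q$ one from $a_1'$ to $c_1$. These paths have a common junction. Call a common junction an \emph{$A$-gate} if one of its headings is reached by neither $a_1$ nor $a_1'$, and define \emph{$C$-gates} similarly. For every common junction $z$ there is an $A$-gate that is reached by all vertices that reach $z$: either $z$ itself, or the junction provided by Lemma~\ref{lem:stem}(ii). The same holds for $C$-gates.

Consider an $A$-gate, with $a_1,a_1'\notin R(\bar h)$. Both $P$ and $Q$ pass through it with heading $h$, so $a_1,a_1'\in R(h)$ and $c_1,c_1'\in R(\bar h)$. We make four deductions.
\begin{itemize}
\item The edge $a_1b_1'$ crosses $c_1c_1'$, so $b_1'\in R(\bar h)$ by Lemma~\ref{lem:sep}.
\item If $a_2$ were in $R(\bar h)$, Lemma~\ref{lem:stem}(i) for the pair $a_2,a_1'$ would put $a_1'$ in $R(\bar h)$. So $a_2\notin R(\bar h)$, and likewise $a_2'\notin R(\bar h)$.
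\item The edge $a_2a_2'$ crosses $b_1b_1'$, so $b_1\notin R(\bar h)$ by Lemma~\ref{lem:sep}.
\item Lemma~\ref{lem:stem}(i) for the pair $b_1,b_1'$ now shows that $b_1\notin R(h)$.
\end{itemize}
Thus every $A$-gate is reached by $b_1'$ and not by $b_1$. Symmetrically, every $C$-gate is reached by $b_1$ and not by $b_1'$. But an $A$-gate exists, and some $C$-gate is reached by every vertex that reaches it, including $b_1'$. This is a contradiction.
\end{proof}

Suppose some pieces are arranged with their top pairs side by side in the top row and their bottom pairs side by side in the bottom row. Call the arrangement \emph{layered} if the pieces are partitioned into \emph{layers} that are consecutive in both rows, the layers occur in the same left-to-right order in both rows, and the order of the pieces within each layer is reversed from one row to the other. A piece $X$ is \emph{forward} if $x_2$ and $x_2'$ are the left members of their pairs, and \emph{backward} if they are the right members.

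\begin{lemma}\label{lem:layers}
A layered arrangement is feasible if each layer has at most four pieces and each piece is forward or backward.
\end{lemma}

\begin{proof}
We use a cylindrical form of the lattice with which Dickerson et al.~\cite{DEGM} draw interval graphs. Place junctions $(i,j)$, for $i\in\mathbb Z_{100}$ and $0\le j\le47$, on concentric circles, with $j$ increasing inward and all tangents radial. For $j<47$, join $(i,j)$ to $(i,j+1)$ and to $(i+1,j+1)$. Join the inner sides of $(i,47)$ and $(i+1,47)$ by a U-shaped segment. A vertex at \emph{position} $i$ is attached by one segment to the outer side of $(i,0)$.

A smooth path between vertices goes inward, turns once, and goes outward, so its ends have cyclic distance at most $48$. Conversely, if $v=u+d$ with $1\le d\le48$, there is a smooth path from position $u$ to $(v-1,47)$, then to $(v,47)$, and then outward through the junctions $(v,j)$. So two vertices are adjacent exactly when their cyclic distance is at most $48$.

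Use one copy of this lattice for each layer, with positions numbered clockwise. For the $r$th piece $X$ of the layer in the top row, let $\varepsilon=1$ if $X$ is forward and $\varepsilon=-1$ if it is backward. Put
\[
x_1\text{ at }10r,\qquad x_2\text{ at }10r-2\varepsilon,\qquad
x_1'\text{ at }50+10r-\varepsilon,\qquad x_2'\text{ at }50+10r+\varepsilon.
\]
Add a left port at position $0$ and a right port at position $45$. The vertices are in the required order, and the only pairs at distance more than $48$ are the three nonadjacent pairs of each piece.

Replace the right port of each layer and the left port of the next by a single connecting segment, and delete the two unused ports and all unused segments. Vertices in different layers are now adjacent. A smooth path cannot use a connecting segment twice, so adjacency within a layer is unchanged.
\end{proof}

Our reduction packs paths into a frame, in the spirit of the hardness proof for 1-planarity by Grigoriev and Bodlaender~\cite{GB}.

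\begin{theorem}\label{thm:hard}
Given a connected undirected graph $G$ and a set $U$ of its vertices, it is NP-hard to decide whether $G$ has an outerconfluent drawing in which $U$ is an interval.
\end{theorem}

\begin{proof}
In \textsc{3-Partition} we are given $3k$ integers, each strictly between $T_0/4$ and $T_0/2$, with sum $kT_0$, and must divide them into $k$ groups of sum $T_0$. This is NP-complete even when the numbers are written in unary~\cite{GJ}. Replace each integer $s$ by $2s+1$, and let $T=2T_0+3$. A group of sum $T$ has an odd number of members, and by the size bounds it has exactly three, so the answer is unchanged. We may thus assume that we have items of odd sizes, each at least three, with total size $kT$, to be packed into $k$ bins of size $T$.

\medskip\noindent\emph{Construction.}
Let $L=kT+2(k-1)$. Divide the indices $1,\dots,L$ into $k$ runs of length $T$, called \emph{bins}, separated by $k-1$ pairs of indices, called \emph{walls}. A \emph{strand} is a sequence of pieces. Make one strand $F_0,\dots,F_{L+1}$, the \emph{frame}, and for each item a strand whose length is the size of the item. Give each of these pieces $X$, except $F_0$ and $F_{L+1}$, an additional \emph{companion} piece $X^*$. Join all vertices that belong to different pieces.

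To \emph{tie} two vertices is to add a new vertex adjacent to just those two. We add the following ties.
\begin{enumerate}
\item Successive pieces $X,Y$ of each strand are tied alternately on top ($x_2$ to $y_2$) and on the bottom ($x_1'$ to $y_1'$), starting on top.
\item Each piece $X$ is tied to its companion $Y$ both on top ($x_1$ to $y_2$) and on the bottom ($x_2'$ to $y_1'$).
\item For each wall $\{i,i+1\}$, the companions $X,Y$ of $F_i,F_{i+1}$ are tied on top ($x_1$ to $y_1$) if $i$ is odd, and on the bottom ($x_2'$ to $y_2'$) if $i$ is even.
\item In $X=F_0$, tie $x_1$ to $x_1'$. In $X=F_{L+1}$, tie $x_1$ to $x_1'$ if $L$ is even, and $x_2$ to $x_2'$ if $L$ is odd.
\end{enumerate}
Let $U$ consist of the top pairs and the vertices that tie two top vertices. The graph is connected and has polynomial size.

\medskip\noindent\emph{From a packing to a drawing.}
Form layers $0,\dots,L+1$, with $F_i$ in layer $i$. Assign each item a run of layers in its bin. Lay its strand along this run, one piece per layer, from left to right if the run starts at an odd index and from right to left otherwise. The strand has an even number of ties of type 1, so in either case its tie between layers $i$ and $i+1$ is on top exactly when $i$ is odd. For the frame, this tie is on top exactly when $i$ is even.

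If $X$ is the item piece in layer $i$, order the top row of that layer as
\[
F_i,\ F_i^*,\ X^*,\ X\quad(i\text{ odd}),\qquad\qquad
X,\ X^*,\ F_i^*,\ F_i\quad(i\text{ even}).
\]
Make the first two pieces in each list forward and the last two backward. In the wall layers and the two extreme layers, omit the pieces that do not exist and keep the orientations of the others. Reverse each layer to obtain the bottom row.

Comparison with the four types of tie shows that every two tied vertices are now consecutive on the circle. Draw the pieces by Lemma~\ref{lem:layers}. Then put each tie vertex between its two neighbors and join it to them by two new segments. This gives a drawing of $G$ in which $U$ is an interval.

\medskip\noindent\emph{From a drawing to a packing.}
Take a drawing in which $U$ is an interval, and consider the order of the vertices of the pieces. The top vertices form one row and the bottom vertices form the other. We use admissibility twice.

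First, the top pair of each piece $X$ is consecutive. Otherwise a vertex $v$ of another piece would lie between $x_1$ and $x_2$ in the top row. The edge $x_1'v$ would cross $x_1x_2$, although $x_1'$ is adjacent to neither endpoint. The same holds for bottom pairs.

Second, two vertices $x,y$ tied by a vertex $w$ are consecutive. The other vertices of the pieces induce a connected graph, so otherwise one of its edges $cd$ would cross $xy$. It would then cross $wx$ or $wy$, although $w$ is adjacent to neither $c$ nor $d$.

Say that two pieces \emph{cross} if their order differs in the two rows. By Lemma~\ref{lem:three}, if $B$ crosses two pieces $A$ and $C$, then $A$ crosses $C$. So the pieces fall into classes that cross pairwise, with no crossings between classes. A piece that lies between two crossing pieces in either row crosses at least one of them, so each class is consecutive in both rows. The arrangement is therefore layered. Call the first and last pieces of a layer its \emph{extremes}. Two pieces that are consecutive in a row are either in the same layer or are extremes of neighboring layers.

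The ties of type 4 make each of $F_0$ and $F_{L+1}$ leftmost in both rows or rightmost in both rows. They thus form one-piece layers at opposite ends, and so the frame meets every layer. If two pieces in different layers are consecutive in both rows, each is alone in its layer. A companion cannot be alone in its layer, so every piece is in the same layer as its companion.

Now let $Y$ be a piece in the interior of a strand, tied along the strand to $X$ on top and to $Z$ on the bottom. Its neighbors are $X$ and $Y^*$ in the top row, and $Z$ and $Y^*$ in the bottom row. A piece that is not an extreme has the same two neighbors in both rows, so $Y$ is an extreme, and $Y^*$ is its only neighbor within the layer. Because the layer is reversed between the rows, $X$ and $Z$ lie in the neighboring layers on opposite sides. Hence every strand advances in one direction by one layer per piece, and all its pieces are extremes.

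Applied to the frame, this shows that there are exactly $L+2$ layers, which we may number so that $F_i$ is an extreme of layer $i$. Each of the layers $1,\dots,L$ has only one other extreme. In a wall layer, the tie of type 3 forces this extreme to be $F_i^*$. The item strands therefore occupy disjoint runs of layers inside the bins, which is a packing.
\end{proof}

\section{Conclusions}

We have characterized the outerconfluent digraphs and the outerconfluent triangle-free graphs, and shown how to recognize and draw them in polynomial time. For connected graphs of these kinds, a single circular-ones instance describes every feasible order. Theorem~\ref{thm:hard} shows that no such instance can be computed in polynomial time for all connected undirected graphs, unless $\mathrm{P}=\mathrm{NP}$.

Our reduction needs its cluster, which stops each item from being drawn by itself away from the frame. Can undirected outerconfluent graphs be recognized in polynomial time when no cluster is given? Does Theorem~\ref{thm:hard} hold for strongly confluent drawings? Can upward confluent drawings of DAGs with transitive edges be found efficiently when vertices may also lie in the interior of the drawing?

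\end{document}
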